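# Stability of Fréchet means: the exact geometric condition, with applications to Wasserstein spaces and graphons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaffe proved that Fréchet mean sets are stable under perturbation of the measure in every separable metric space that admits a "weak convergence". We replace this hypothesis by a strictly weaker one that is necessary and sufficient. We show that, with no geometric hypothesis beyond completeness and separability, the conclusion still holds for a generic measure. Finally, we determine exactly when stability passes from a space to the Wasserstein and Gromov–Wasserstein spaces built over it. This gives existence and the strong law of large numbers for Fréchet means of graphons in the invariant $L^2$ metric, a case Jaffe left open.

## 1. Introduction

Throughout, $(X,d)$ is a complete separable metric space with base point $o$, we write $|x|=d(o,x)$, and $p\ge1$. For $r\ge0$, let $\mathcal P_r(X)$ be the space of Borel probability measures with finite $r$-th moment. Convergence in $\mathcal P_r(X)$ means weak convergence together with convergence of $r$-th moments. For $\mu\in\mathcal P_{p-1}(X)$ put
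$$F_\mu(x)=\int\big(d^p(x,y)-|y|^p\big)\,d\mu(y),\qquad M_p(\mu;\varepsilon)=\{x:F_\mu(x)\le\inf F_\mu+\varepsilon\}.$$
The set of Fréchet $p$-means is $M_p(\mu)=M_p(\mu;0)$.

**Definition.** The measure $\mu$ is *$p$-stable* if, whenever $\mu_n\to\mu$ in $\mathcal P_{p-1}(X)$, $0\le\varepsilon_n\to0$ and $x_n\in M_p(\mu_n;\varepsilon_n)$, the sequence $(x_n)$ is relatively compact and all its limit points lie in $M_p(\mu)$. The space $X$ is *$p$-stable* if every $\mu\in\mathcal P_{p-1}(X)$ is.

If $\mu$ is $p$-stable, then $M_p(\mu)$ is nonempty and compact. The empirical measures $\bar\mu_n$ of an i.i.d. or stationary ergodic sample converge to $\mu$ almost surely in $\mathcal P_{p-1}(X)$. So stability also gives the strong law
$$\sup_{x\in M_p(\bar\mu_n;\varepsilon_n)}d(x,M_p(\mu))\to0\quad\text{almost surely.}$$

### Previous results

Schötz [17] proved the strong law under $p-1$ moments in spaces whose closed balls are compact. The most general theorem I know is due to Jaffe [10]. He calls a rule assigning at most one limit to each sequence, preserved under passing to subsequences, a *weak convergence* if:

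- **(W1)** every bounded sequence has a weakly convergent subsequence;
- **(W2)** if $x_n\to x$ weakly, then $d(x,y)\le\liminf d(x_n,y)$ for all $y$;
- **(W3)** if $x_n\to x$ weakly and $d(x_n,y)\to d(x,y)$ for some $y$, then $d(x_n,x)\to0$.

His main theorem says that *a separable metric space admitting a weak convergence is $p$-stable for all $p\ge1$*. Conditions (W1) and (W2) force Cauchy sequences to converge, so our standing assumptions exclude none of his spaces.

His examples include Hadamard spaces, uniformly convex Banach spaces, Wasserstein spaces over proper spaces, and the quadratic Wasserstein space over a Hilbert space. He lists infinite-dimensional manifolds and graphons among the open cases.

Consistency of Wasserstein barycenters was proved earlier, under hypotheses on the base space, by Le Gouic and Loubes [13] and Kroshnin [12]. Han, Liu and Zhu [7] transfer *existence* of quadratic barycenters from a base space to its Wasserstein space.

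On the Hilbert sphere, Dai [3] proved consistency for supports of diameter at most $\pi/2$. Tavakoli [19] showed that means need not exist there, and left consistency without spherical cap assumptions open.

Among measures that have a mean, those with a unique mean are known to be dense [9, 8].

### New results

Call $h:X\to\mathbb R$ an *escape profile* if $\inf h>0$ and there is a sequence $(x_n)$ with $d(x_n,y)\to h(y)$ for every $y$. Consider the following condition.

> **(G$_p$)** For every escape profile $h$ and all nonempty compact sets $K_0\subset K_1\subset\cdots$, there are a random point $Z$ of $X$ taking finitely many values and a number $\lambda>0$ such that
> $$\mathbb E\,d^p(Z,y)\le h^p(y)+\lambda(j-1)\,h^{p-1}(y)\qquad(j\ge0,\ y\in K_j).$$

Thus a random point must beat the escaping sequence on $K_0$, but may lose a controlled amount on the larger sets.

**Theorem A (exact condition).**

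1. *$X$ is $p$-stable if and only if it satisfies* (G$_p$).
2. *For a single $\mu\in\mathcal P_{p-1}(X)$, the following are equivalent:*
   - (a) *$\mu$ is $p$-stable;*
   - (b) *the property defining stability holds for exact means, that is, with $\varepsilon_n=0$;*
   - (c) *every minimizing sequence of $F_\mu$ has a convergent subsequence;*
   - (d) *for every escape profile $h$ there is $z\in X$ with $\int(d^p(z,y)-h^p(y))\,d\mu(y)<0$.*
3. *$X$ admits a weak convergence if and only if for every escape profile $h$ there is $z\in X$ with $d(z,y)<h(y)$ for all $y$.*

Parts 2 and 3 contain Jaffe's theorem. The improvement is strict, already for a standard shape space.

**Corollary 1.** *Let $H$ be a separable infinite-dimensional Hilbert space.*

- (a) *The real or complex projective space $\mathbb P(H)$, with metric $\arccos|\langle x,y\rangle|$, is $p$-stable for all $p$ but admits no weak convergence.*
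- (b) *For real $H$, a measure $\mu$ on the unit sphere with its geodesic metric is $p$-stable if and only if every minimizer of $u\mapsto\int\arccos^p\langle u,y\rangle\,d\mu(y)$ over the closed unit ball has norm one. This holds whenever $\mu$ is carried by a closed hemisphere but not by its boundary.*

Complex $\mathbb P(H)$ is the space used for shapes of planar contours in [6].

**Theorem B (generic stability).** *In every complete separable metric space, the $p$-stable measures with a unique $p$-mean form a dense $G_\delta$ subset of the Polish space $\mathcal P_{p-1}(X)$.*

For the third theorem, fix an integer $k\ge1$, an exponent $q\in[1,\infty)$, and a group $G$ of permutations of $k$ coordinates, possibly trivial. A *kernel* is a $G$-invariant Borel map $f:S^k\to X$, where $(S,\alpha)$ is a standard Borel probability space, such that
$$\|f\|^q:=\int|f|^q\,d\alpha^{\otimes k}<\infty.$$
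For kernels $f$ on $(S,\alpha)$ and $g$ on $(T,\beta)$, put
$$D^q(f,g)=\inf_\pi\int d^q\big(f(s_1,\dots,s_k),g(t_1,\dots,t_k)\big)\prod_{i=1}^k d\pi(s_i,t_i),$$
where $\pi$ ranges over couplings of $\alpha$ and $\beta$. Let $\mathcal N^k_q(X)$ be the space of kernels modulo distance zero.

For $k=1$ this is the Wasserstein space $(\mathcal P_q(X),W_q)$. For $k=2$ and trivial $G$ it is, up to normalization, the Gromov–Wasserstein space of $X$-valued networks [2]. Symmetric kernels with $k=2$ and $X=[0,1]$ are graphons, and $D$ is then the invariant $L^q$ metric $\delta_q$ [14].

**Theorem C (transfer).** *The following are equivalent:*

- (i) *$X$ is $q$-stable and, if $k\ge2$, every $\mu\in\mathcal P_{q-1}(X)$ has a unique $q$-mean;*
- (ii) *$\mathcal N^k_q(X)$ is $p$-stable for every $p\ge1$;*
- (iii) *$\mathcal N^k_q(X)$ is $q$-stable.*

**Corollary 2.** *Let $p\ge1$.*

- (a) *The space of graphons with metric $\delta_q$ is $p$-stable if and only if $q>1$.*
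- (b) *If $X$ is a Hadamard space or a uniformly convex Banach space, then $\mathcal N^k_q(X)$ is $p$-stable for all $k$ and all $q>1$.*
- (c) *If $X$ is $q_1$-stable, then every iterated Wasserstein space $\mathcal P_{q_m}(\cdots\mathcal P_{q_1}(X)\cdots)$, with $m\ge1$ and $q_i\ge1$, is $p$-stable.*
- (d) *The completion of the space of metric measure spaces under the quadratic Gromov–Wasserstein ($L^2$-distortion) distance is $p$-stable.*

Like Jaffe's theorem, these results need only $p-1$ moments and give no rates.

**Sources of the methods.** The link between stability and minimizing sequences is classical in optimization [5]. Profiles are metric versions of the types of Krivine and Maurey [11]. The passage to random points follows the game-theoretic principle that a strategy which is never a best response is dominated by a mixed strategy [15]. Theorem B combines the Baire scheme of [4] with the one-atom perturbation of [9]. Theorem C uses replacement by pointwise barycenters, as in [1, 13], and Maurey's sampling argument.

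## 2. Uniform convergence of Fréchet functions

We use some standard facts about $\mathcal P_r(X)$; compare [20, Ch. 6]. We have $\mu_n\to\mu$ if and only if the finite measures $(1+|y|)^r\mu_n$ converge weakly to $(1+|y|)^r\mu$. Consequently:

- $\mathcal P_r(X)$ is Polish;
- a subset is relatively compact if and only if its weighted measures $(1+|y|)^r\mu$ are uniformly tight;
- finitely supported measures with atoms in a given dense set are dense.

Write $e_\mu=F_\mu-\inf F_\mu$ for the excess.

**Lemma 1.** *If $\mu_n\to\mu$ in $\mathcal P_{p-1}(X)$, then $M_p(\mu;1)$ and all the $M_p(\mu_n;1)$ lie in one bounded set, and $e_{\mu_n}\to e_\mu$ uniformly on bounded sets.*

*Proof.* Let $w(y)=(1+|y|)^{p-1}$. The mean value theorem gives
$$\big|d^p(x,y)-|y|^p\big|\le p|x|(|x|+|y|)^{p-1}\le p(1+|x|)^pw(y).\tag{1}$$
In particular, $F_\mu$ is continuous by dominated convergence. The functions
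$$u_x(y)=\frac{d^p(x,y)-|y|^p}{(1+|x|)^p\,w(y)},\qquad x\in X,$$
are bounded by $p$ in absolute value. They are equicontinuous, because on $\{|y|\le R\}$ the numerator has Lipschitz constant at most $2p(|x|+R)^{p-1}$.

Weak convergence is uniform over a bounded equicontinuous family, by tightness and the Arzelà–Ascoli theorem (Ranga Rao [16]). Applying this to $w\mu_n\to w\mu$ gives numbers $\rho_n\to0$ with
$$|F_{\mu_n}(x)-F_\mu(x)|\le\rho_n(1+|x|)^p\qquad(x\in X).\tag{2}$$

For each $\nu\in\mathcal P_{p-1}(X)$, (1) and dominated convergence show that $F_\nu(x)/(1+|x|)^p\to1$ as $|x|\to\infty$. Together with (2), this yields one constant $C$ such that
$$F_\nu(x)\ge\tfrac12(1+|x|)^p-C\qquad\text{for all }x\text{ and all }\nu\in\{\mu,\mu_1,\mu_2,\dots\}.$$
Since $F_\nu(o)=0$, the first assertion follows. All the infima may therefore be taken over one bounded set, so (2) gives the second assertion. ∎

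## 3. Proofs of Theorems A and B

Say that $(x_n)$ *has profile* $h$ if $d(x_n,\cdot)\to h$ pointwise, with $h$ finite. By separability and a diagonal argument, every bounded sequence has a subsequence with a profile.

If $\inf h=0$, the sequence is Cauchy, because $\limsup_{m,n}d(x_m,x_n)\le2h(y)$ for all $y$. It therefore converges. If $\inf h>0$, no subsequence converges.

A profile is 1-Lipschitz and satisfies $|h(y)-d(z,y)|\le h(z)$. So an escape profile is bounded above and below by positive multiples of $1+|y|$. Also, for an escape profile $h$ and each $z$, the function
$$\ell_z(y)=\frac{d^p(z,y)-h^p(y)}{h^{p-1}(y)}$$
is bounded and continuous.

### Theorem A.2: (a) ⇔ (c) ⇔ (d)

Taking $\mu_n=\mu$ shows that (a) implies (c). Conversely, if $x_n\in M_p(\mu_n;\varepsilon_n)$ is as in the definition of stability, then $e_\mu(x_n)\to0$ by Lemma 1. Condition (c), applied to every subsequence, gives relative compactness. Limit points lie in $M_p(\mu)$ by continuity.

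If $(x_n)$ has profile $h$, dominated convergence gives
$$F_\mu(z)-F_\mu(x_n)\to\int\big(d^p(z,y)-h^p(y)\big)\,d\mu(y).$$
So $(x_n)$ is minimizing exactly when the right side is nonnegative for every $z$. Thus (d) fails exactly when some minimizing sequence has an escape profile. Minimizing sequences are bounded, so this happens exactly when (c) fails.

### Theorem B

Let $0<t<1$, $z\in M_p(\mu;t^2)$ and $\nu=(1-t)\mu+t\delta_z$. Then $F_\nu(x)-F_\nu(z)\ge-t^2+t\,d^p(x,z)$, so
$$M_p(\nu;t^2)\subset\{x:d^p(x,z)\le2t\}.\tag{3}$$
As $t\to0$, the points $z$ stay bounded by Lemma 1, and hence $\nu\to\mu$.

Let $U_j$ be the set of $\mu$ such that $\operatorname{diam}M_p(\mu;\varepsilon)<1/j$ for some $\varepsilon\in(0,1]$. It is dense by (3). It is open because, by Lemma 1, $\mu_n\to\mu$ implies $M_p(\mu_n;\varepsilon/2)\subset M_p(\mu;\varepsilon)$ for large $n$. By Baire's theorem, $\bigcap_jU_j$ is a dense $G_\delta$.

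By completeness, a measure lies in $\bigcap_jU_j$ exactly when all its minimizing sequences converge to one point. By (a) ⇔ (c), this means that it is $p$-stable with a unique mean. ∎

### Theorem A.2: (a) ⇒ (b) ⇒ (c)

The first implication is immediate. Assume (b) and let $(x_n)$ be minimizing. After dropping finitely many terms, $x_n\in M_p(\mu;t_n^2)$ with $t_n\in(0,1)$ and $t_n\to0$. Put $\nu_n=(1-t_n)\mu+t_n\delta_{x_n}$, so that $\nu_n\to\mu$.

By Theorem B and Lemma 1, we can choose $\mu_n$ having a mean $x_n'$, and so close to $\nu_n$ that $\mu_n\to\mu$ and $x_n'\in M_p(\nu_n;t_n^2)$. By (3), $d(x_n,x_n')\to0$. By (b), $(x_n')$ has a convergent subsequence, and therefore so does $(x_n)$. ∎

### Theorem A.1

Given compact sets $K_0\subset K_1\subset\cdots$, put $V=\sum_{j\ge0}\mathbf 1_{X\setminus K_j}$. Thus $V(y)$ is the least $j$ with $y\in K_j$, or $\infty$ if there is none. The inequalities in (G$_p$) say precisely that
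$$\mathbb E\,\ell_Z\le\lambda(V-1).\tag{4}$$

*Sufficiency.* Fix $\mu$ and $h$, and let $\sigma$ be the probability measure proportional to $h^{p-1}\mu$. By tightness, choose the $K_j$ so that $\int V\,d\sigma<1$. Integrating (4) shows that $\int\ell_z\,d\sigma<0$ for some value $z$ of $Z$. This is (d).

*Necessity.* Suppose $X$ is $p$-stable, and fix $h$ and $(K_j)$. Let $\Sigma$ be the convex set of probability measures $\sigma$ with $\int V\,d\sigma\le1$. It is weakly compact, because $V$ is lower semicontinuous and $\sigma(X\setminus K_j)\le1/(j+1)$ for $\sigma\in\Sigma$.

For $\sigma\in\Sigma$, the normalization of $h^{1-p}\sigma$ belongs to $\mathcal P_{p-1}(X)$. So (d) gives $z$ with $\int\ell_z\,d\sigma<0$. By compactness, finitely many points $z_1,\dots,z_m$ suffice for all of $\Sigma$. The compact convex set
$$\Big\{\Big(\int\ell_{z_i}\,d\sigma\Big)_{i\le m}:\sigma\in\Sigma\Big\}$$
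is thus disjoint from $[0,\infty)^m$. Strict separation gives a probability vector $(a_i)$ such that $\ell=\sum a_i\ell_{z_i}$ satisfies $\int\ell\,d\sigma<0$ for every $\sigma\in\Sigma$.

Let $y_0$ maximize $\ell$ on $K_0$ and put $\lambda=-\ell(y_0)$. Since $\delta_{y_0}\in\Sigma$, we have $\lambda>0$. If $V(y)=j$ with $1\le j<\infty$, then $(1-\frac1j)\delta_{y_0}+\frac1j\delta_y\in\Sigma$, which gives $\ell(y)<\lambda(j-1)$. So (4) holds when $Z=z_i$ with probability $a_i$. ∎

### Theorem A.3

Suppose a weak convergence exists and $(x_n)$ has escape profile $h$. By (W1), a subsequence has a weak limit $z$. By (W2), $d(z,y)\le h(y)$ for all $y$. By (W3), equality never holds.

Conversely, choose such a point $z_h$ for each escape profile $h$. Declare $x$ to be the weak limit of $(x_n)$ if either $d(x_n,x)\to0$, or $(x_n)$ has an escape profile $h$ and $x=z_h$. The two cases are exclusive and pass to subsequences. The remarks opening this section give (W1), and (W2) is clear. Condition (W3) is trivial in the first case, and its hypothesis never holds in the second. ∎

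### Corollary 1

(a) Taking a weakly convergent subsequence of unit representatives shows that every escape profile has the form $h(y)=\arccos|\langle u,y\rangle|$ with $\|u\|<1$. We verify (d) for an arbitrary $\mu$.

If $\mu\{y:\langle u,y\rangle\ne0\}>0$, take $z=u/\|u\|$. Then $d(z,\cdot)\le h$, strictly on that set. Otherwise $h=\pi/2$ almost everywhere. Since $\pi/2$ is the diameter, any $z$ in the support of $\mu$ works.

An orthonormal sequence has profile $h\equiv\pi/2$, and every $z$ is at distance $\pi/2$ from some point. By Theorem A.3 there is no weak convergence.

(b) Every point of the closed unit ball is a weak limit of unit vectors. So the escape profiles are exactly the functions $\arccos\langle u,\cdot\rangle$ with $\|u\|<1$, and the stated function has the same infimum on the ball as on the sphere. The criterion is now (d).

Suppose $\langle v,y\rangle\ge0$ almost everywhere, with strict inequality on a set of positive measure. If $\|u\|<1$, choose $t>0$ with $\|u+tv\|=1$. Then $u+tv$ gives a strictly smaller value than $u$. ∎

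**Remark.** The loss allowed in (G$_p$) for $j\ge2$ cannot be removed. On $\mathbb N$, let $d(m,n)=1+2^{-\min(m,n)}$ for $m\ne n$. The only escape profile is $h(y)=1+2^{-y}$, and every finitely valued $Z$ has $\mathbb E\,d(Z,y)>h(y)$ for large $y$. Nevertheless the space is 1-stable. If (d) failed for $\mu$, then $\mu\{z\}\le2^{-z}\mu\{y>z\}$ for all $z$. The tails $T_z=\mu\{y\ge z\}$ would satisfy $T_z\le(1+2^{-z})T_{z+1}$ and could not tend to zero.

## 4. Proof of Theorem C

Write $\mathcal N=\mathcal N^k_q(X)$, with the constant kernel $o$ as base point, so that $D(o,f)=\|f\|$. A kernel is *finite* if its underlying space $S$ is finite. The *cells* of a partition of $S$ are the products of $k$ of its parts. A kernel that is constant on the cells of a partition into $N$ parts is at distance zero from a kernel on $N$ points.

The next lemma is routine; see [2, 18] for $k=2$.

**Lemma 2.** *$\mathcal N$ is a complete separable metric space in which finite kernels are dense. For each $N$ and each finite $\Xi\subset X$, the $\Xi$-valued kernels on at most $N$ points form a compact set.*

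*Proof.* Gluing couplings gives the triangle inequality. If $D(f_n,f_{n+1})<2^{-n}$, glue suitable couplings to a measure on $S=\prod_nS_n$. The $f_n$ then form a Cauchy sequence in the complete space of $G$-invariant $L^q$ maps $S^k\to X$. So $\mathcal N$ is complete.

To approximate a kernel, first replace each value by a nearest point among the first $m$ terms of a dense sequence starting at $o$. By dominated convergence, this reduces us to kernels with finitely many values. Then take increasing finite partitions generating the Borel sets of $S$, and use the most likely value on each cell. Breaking all ties by a fixed order preserves $G$-invariance. The resulting kernels converge by the martingale convergence theorem.

For a fixed table of values on $\{1,\dots,N\}^k$, the kernel depends continuously on the weights of the $N$ points, as a maximal coupling shows. This gives the compactness assertion. Using rational weights and values in a countable dense set, it also gives separability. ∎

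The map sending a kernel $g$ to the law of its values is 1-Lipschitz into $(\mathcal P_q(X),W_q)$. Hence, for every compact $\mathcal C\subset\mathcal N$,
$$\text{the measures }(1+|y|)^q\operatorname{law}(g),\ g\in\mathcal C,\text{ are uniformly tight.}\tag{5}$$

The implication (ii) ⇒ (iii) is trivial.

### (iii) ⇒ (i)

Embed $X$ isometrically in $\mathcal N$ as the constant kernels, and let $\Lambda$ be the image of $\mu\in\mathcal P_{q-1}(X)$. With exponent $q$, Fubini's theorem and (1) give
$$F_\Lambda(f)=\int F_\mu(f(s))\,d\alpha^{\otimes k}(s).$$
So minimizing sequences for $\mu$ are minimizing for $\Lambda$. By Theorem A.2, $X$ is $q$-stable.

Suppose $k\ge2$ and $a\ne b$ both lie in $M_q(\mu)$. Then every $\{a,b\}$-valued kernel lies in $M_q(\Lambda)$. Give $S_n=\mathbb F_2^n$ the uniform measure and put
$$\chi(s)=(-1)^{\sum_{i<j}s_i\cdot s_j},\qquad f_n(s)=\begin{cases}a,&\chi(s)=1,\\ b,&\chi(s)=-1.\end{cases}\tag{6}$$
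For any functions $u_i:S_n\to[0,1]$ we have $|\mathbb E\,\chi(s)\prod_iu_i(s_i)|\le2^{-n/2}$. To see this, fix $s_3,\dots,s_k$ and use that the Hadamard matrix $((-1)^{s_1\cdot s_2})$ has operator norm $2^{n/2}$.

Let $g$ be a finite kernel on $T$, and take any coupling. Choosing $u_i(s_i)=\mathbb P(t_i=\tau_i\mid s_i)$ shows that $|\mathbb E[\chi(s)\mathbf 1_{t=\tau}]|\le2^{-n/2}$ for every $\tau\in T^k$. Moreover
$$d^q(f_n(s),y)=\frac{d^q(a,y)+d^q(b,y)}2+\chi(s)\,\frac{d^q(a,y)-d^q(b,y)}2,$$
and the first term is at least $(d(a,b)/2)^q$. Hence $\liminf_nD(f_n,g)\ge d(a,b)/2$.

Finite kernels are dense, so $(f_n)$ has no convergent subsequence. This contradicts (iii).

### (i) ⇒ (ii)

We show that a minimizing sequence is uniformly approximated by kernels on a bounded number of points.

**Setup.** Suppose $\Lambda\in\mathcal P_{p-1}(\mathcal N)$ is not $p$-stable. By Theorem A.2 and Lemmas 1 and 2, it has a bounded minimizing sequence of finite kernels $f_n$ on $(S_n,\alpha_n)$ with
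$$D(f_n,f_m)\ge2c>0\qquad(n\ne m).\tag{7}$$
Discard points of zero mass. Choose $\Lambda_n\to\Lambda$, each supported on finitely many finite kernels.

Any kernel is at distance less than $c$ from at most one $f_m$. After passing to a subsequence of $(f_m)$, we may therefore assume that
$$r_n(g):=D(f_n,g)\ge c\qquad(g\in\operatorname{supp}\Lambda_n).$$
Since $|r_n(g)-\|g\||\le\|f_n\|$, the number $r_n(g)$ is comparable to $1+\|g\|$ on $\operatorname{supp}\Lambda_n$, uniformly in $n$. By Lemma 1, $f_n\in M_p(\Lambda_n;\varepsilon_n)$ with $\varepsilon_n\to0$. Below, $C$ denotes constants independent of $n$ and $g$.

Define probability measures $\Gamma_n=\zeta_n^{-1}r_n^{p-q}\Lambda_n$. Because $p-q\le p-1$, the integrals $\int(1+\|g\|)^{p-q}d\Lambda_n$ converge to a finite positive limit. So the normalizing constants $\zeta_n$ are bounded above and away from zero. Thus $(1+\|g\|)^{q-1}\Gamma_n\le C(1+\|g\|)^{p-1}\Lambda_n$, and
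$$\text{the measures }(1+\|g\|)^{q-1}\Gamma_n\text{ are uniformly tight.}\tag{8}$$

For each $n$, draw $g\sim\Gamma_n$. Given $g$, draw $(s_1,t_1),\dots,(s_k,t_k)$ independently from an optimal coupling for $D(f_n,g)$. Put $s=(s_1,\dots,s_k)$ and $Y=g(t_1,\dots,t_k)$. Then $s$ has law $\alpha_n^{\otimes k}$ and is independent of $g$, and
$$\mathbb E[d^q(f_n(s),Y)\mid g]=r_n(g)^q.$$
Let $m_n(s)$ be the conditional law of $Y$ given $s$. Let $e_n(s)$ be the excess of the point $f_n(s)$ in the $q$-mean problem for $m_n(s)$. Both are $G$-invariant functions of $s$. All these random objects take finitely many values.

**Step 1: a first-order condition.** *If $f_n'$ are kernels on $S_n$ with $\sup_n\|f_n'\|<\infty$, then*
$$\liminf_n\Delta_n\ge0,\qquad\text{where }\Delta_n=\mathbb E\big[d^q(f_n'(s),Y)-d^q(f_n(s),Y)\big].$$

Fix $\theta\in(0,\frac12)$. Attach to each point of $S_n$ an independent bit that equals 1 with probability $\theta^{1/k}$. On $S_n\times\{0,1\}$, let the kernel $f_n^\theta$ equal $f_n'$ when all $k$ bits are 1, and $f_n$ otherwise.

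Write $r=r_n(g)$ and $u=\mathbb E[d^q(f_n'(s),Y)\mid g]^{1/q}$. Using the same coupling, with the bits independent of everything else, we get
$$D^q(f_n^\theta,g)\le(1-\theta)r^q+\theta u^q=r^q(1+v),\qquad v=\theta\,\frac{u^q-r^q}{r^q}.$$
We have $v\ge-\frac12$. Since $|u-r|\le\|f_n\|+\|f_n'\|$ and $r\ge c$, we also have $|v|\le C\theta/r\le C/c$. Taylor's formula for $(1+v)^{p/q}$ on this range gives
$$D^p(f_n^\theta,g)-r^p\le\tfrac pq\,\theta\,r^{p-q}(u^q-r^q)+C\theta^2r^{p-2},$$
with $C$ independent of $\theta$. Integrate against $\Lambda_n$ and use $r^{p-2}\le r^{p-1}/c$:
$$-\varepsilon_n\le\tfrac pq\,\theta\,\zeta_n\Delta_n+C\theta^2.$$
Let $n\to\infty$ and then $\theta\to0$.

**Step 2: uniform integrability.** *We have $\sup_n\mathbb E[\,|f_n(s)|^q\mathbf 1_{|f_n(s)|>R}]\to0$ as $R\to\infty$.*

Suppose not. Each $f_n$ is bounded, so along a subsequence there are $R_n\to\infty$ such that, with $A_n=\{|f_n(s)|>R_n\}$, the numbers $a_n=\mathbb E[\,|f_n(s)|^q\mathbf 1_{A_n}]^{1/q}$ stay away from zero. They are bounded, and $\mathbb P(A_n\mid g)=\mathbb P(A_n)\to0$.

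Put $b_n(g)=\mathbb E[\,|Y|^q\mathbf 1_{A_n}\mid g]^{1/q}\le\|g\|$. By (5), $b_n(g)\to0$ uniformly over $g\in\mathcal C\cap\operatorname{supp}\Gamma_n$, for each compact $\mathcal C$.

Let $f_n'$ equal $o$ on $A_n$ and $f_n$ elsewhere. Minkowski's inequality, conditionally on $g$, gives
$$\Delta_n+a_n^q\le\int\big(a_n^q+b_n^q-|a_n-b_n|^q\big)\,d\Gamma_n.$$
The integrand is at most $C(1+\|g\|)^{q-1}$ in absolute value and tends to zero uniformly on compact sets. By (8) the integral tends to zero. Step 1 now forces $a_n\to0$, a contradiction.

**Step 3: the values of $f_n$ are approximate means.** *For each $\epsilon>0$ there is a compact $\mathcal K\subset\mathcal P_{q-1}(X)$ such that*
$$\sup_n\mathbb P(m_n(s)\notin\mathcal K)\le\epsilon,\qquad\mathbb E\big[e_n(s)\mathbf 1_{m_n(s)\in\mathcal K}\big]\to0.$$

Let $w(y)=(1+|y|)^{q-1}$. By the inequalities of Hölder and Minkowski, $\mathbb E[w(Y)\mid g]\le(1+\|g\|)^{q-1}$. So (5) and (8) give compact sets $K_j\subset X$ with $\mathbb E[w(Y)\mathbf 1_{Y\notin K_j}]\le\epsilon4^{-j}$ for all $n$ and all $j\ge1$. The closure $\mathcal K$ of
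$$\Big\{m:\int_{X\setminus K_j}w\,dm\le2^{-j}\text{ for all }j\ge1\Big\}$$
is compact. Markov's inequality gives the first claim.

By Lemma 1 and compactness, $\bigcup_{m\in\mathcal K}M_q(m;1)$ is bounded. When $m_n(s)\in\mathcal K$, let $f_n'(s)$ be a point of $M_q(m_n(s);1/n)$, chosen to depend only on $m_n(s)$. Otherwise let $f_n'(s)=f_n(s)$. Then $\sup_n\|f_n'\|<\infty$ and
$$\Delta_n\le\tfrac1n-\mathbb E\big[e_n(s)\mathbf 1_{m_n(s)\in\mathcal K}\big].$$
Step 1 gives the second claim.

**Step 4: use of hypothesis (i).** Fix a dense sequence $(\xi_j)$ in $X$. Fix also 1-Lipschitz functions $\phi_j:X\to[0,1]$, $j\ge1$, whose integrals separate probability measures.

*Given a compact $\mathcal K\subset\mathcal P_{q-1}(X)$ and $\epsilon>0$, there is an integer $J$ such that, for all $m,m'\in\mathcal K$, $x\in M_q(m;1/J)$ and $x'\in M_q(m';1/J)$:*

- (α) *$x$ is within $\epsilon$ of $\{\xi_1,\dots,\xi_J\}$;*
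- (β) *if $k\ge2$ and $|\int\phi_j\,d(m-m')|\le2/J$ for all $j\le J$, then $d(x,x')\le\epsilon$.*

Otherwise take counterexamples with $J\to\infty$. Along a subsequence the measures converge. By $q$-stability, along a further subsequence the points converge to means of the limit measures. This excludes failure of (α) for large $J$. If (β) fails infinitely often, the two limit measures coincide and have two distinct means, contrary to (i).

**Step 5: a regularity lemma.** *Let $\phi:X\to[0,1]$ be 1-Lipschitz and let $\gamma>0$. There is an integer $N$, independent of $n$, such that $\psi(s)=\int\phi\,dm_n(s)$ is within $4\gamma$ in $L^1(\alpha_n^{\otimes k})$ of a function constant on the cells of some partition of $S_n$ into at most $N$ parts.*

Since $s$ and $g$ are independent, $\psi=\int\psi_g\,d\Gamma_n(g)$, where $\psi_g(s)=\mathbb E[\phi(Y)\mid s,g]$. By (8) there is a compact $\mathcal C$ with $\Gamma_n(\mathcal C)\ge1-\gamma$ for all $n$. By Lemma 2 there is $L$ such that each $g\in\mathcal C$ is within $\gamma$ of a kernel $g'$ on at most $L$ points.

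Fix $g\in\mathcal C\cap\operatorname{supp}\Gamma_n$. Glue the coupling of $f_n$ with $g$ to an optimal coupling of $g$ with $g'$. This gives independent triples $(s_i,t_i,t_i')$. Let $\kappa_{s_i}$ be the conditional law of $t_i'$ given $s_i$. Since $\phi$ is 1-Lipschitz, $\psi_g$ is within $\gamma$ in $L^1$ of
$$s\mapsto\sum_\tau\phi(g'(\tau))\prod_{i=1}^k\kappa_{s_i}(\tau_i).\tag{9}$$

Divide the simplex of probability vectors on $L$ points into $N_0=N_0(L,k,\gamma)$ sets of $\ell^1$-diameter at most $\gamma/k$. Partition $S_n$ according to which set contains $\kappa$. The function (9) oscillates by at most $\gamma$ on each cell. Hence $\psi_g$ is within $2\gamma$ of a $[0,1]$-valued function $\omega_g$ that is constant on these cells. Put $\omega_g=0$ for $g\notin\mathcal C$. Then
$$\Big\|\psi-\int\omega_g\,d\Gamma_n\Big\|_1\le3\gamma.$$

Now sample $g_1,\dots,g_I$ independently from $\Gamma_n$, with $I=\lceil\gamma^{-2}\rceil$. The expected squared $L^2$ distance between $I^{-1}\sum_i\omega_{g_i}$ and $\int\omega_g\,d\Gamma_n$ is at most $1/I$. So some realization is within $\gamma$ in $L^2$, and hence in $L^1$. It is constant on the cells of the common refinement of $I$ partitions, so $N=N_0^I$ works.

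**Step 6: conclusion.** Fix $0<\eta<\min(1,c/5)$. By Step 2, choose $R\ge1$ with $\mathbb E[\,|f_n|^q\mathbf 1_{|f_n|>R}]^{1/q}\le\eta$ for all $n$. Then choose $\epsilon>0$ with
$$2\epsilon\le\eta,\qquad 3R\,(3\,k!\,\epsilon)^{1/q}\le\eta.$$
Take $\mathcal K$ from Step 3 and $J$ from Step 4. Put $\Xi=\{o,\xi_1,\dots,\xi_J\}$, in this order.

We claim that there is $N$ such that, for all large $n$, there are a partition of $S_n$ into at most $N$ parts and a $G$-invariant set $B_n\subset S_n^k$ with these properties:

- $\mathbb P(s\notin B_n)\le3\,k!\,\epsilon$;
- for every cell $Q$, some point of $\Xi$ is within $2\epsilon$ of all values of $f_n$ on $Q\cap B_n$.

By Step 3, the set $\{m_n\in\mathcal K,\ e_n\le1/J\}$ has probability at least $1-2\epsilon$ for large $n$. If $k=1$, take this set as $B_n$ and partition $S_n$ by the point of $\Xi$ nearest to $f_n(s)$. The claim follows from (α).

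If $k\ge2$, apply Step 5 to $\phi_1,\dots,\phi_J$ with $4\gamma=\epsilon/J^2$, and take the common refinement of the partitions. By Markov's inequality, all $J$ approximation errors are at most $1/J$ outside a set of probability at most $\epsilon$. Remove that set from $\{m_n\in\mathcal K,\ e_n\le1/J\}$, and let $B_n$ be the intersection of the $G$-translates of what remains. By (β), $f_n(Q\cap B_n)$ has diameter at most $\epsilon$ for every cell $Q$. Now (α) gives the claim.

On each cell $Q$, define $\tilde f_n$ to be the first point of $\Xi$ within $2\epsilon$ of all values of $f_n$ on $Q\cap B_n\cap\{|f_n|\le R\}$. If that set is empty, this point is $o$. Then $\tilde f_n$ is $G$-invariant and $|\tilde f_n|\le2R$. The distance $d(f_n,\tilde f_n)$ is at most

- $2\epsilon$ on $B_n\cap\{|f_n|\le R\}$,
- $3R$ on the rest of $\{|f_n|\le R\}$,
- $3|f_n|$ on $\{|f_n|>R\}$.

Therefore $D(f_n,\tilde f_n)\le5\eta$. By (7), the $\tilde f_n$ are at mutual distances at least $2c-10\eta>0$. By Lemma 2 they lie in a compact set. This contradiction proves Theorem C. ∎

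## 5. Proof of Corollary 2

Hadamard spaces, uniformly convex Banach spaces and $[0,1]$ admit weak convergences [10, §2.2]. So they are $q$-stable by Theorem A. For $q>1$, the midpoint $m$ of distinct points $a,b$ in any of these spaces satisfies $2d^q(m,y)<d^q(a,y)+d^q(b,y)$ for all $y$. Hence $q$-means are unique. Theorem C gives (b) and the positive half of (a).

For $q=1$, let $\Lambda$ give mass $\frac12$ to each of the constant graphons $0$ and $1$. Up to an additive constant,
$$F_\Lambda(f)=\tfrac12\Big(\int f\Big)^p+\tfrac12\Big(1-\int f\Big)^p.$$
The kernels (6) with $\{a,b\}=\{0,1\}$ have $\int f_n\to\frac12$. They form a minimizing sequence with no convergent subsequence. This completes (a).

Part (c) follows by induction from Theorem C with $k=1$.

For (d) we use Sturm's description of the completion [18, §5]. It is the set $\overline{\mathbb X}$ of symmetric kernels in $\mathcal N^2_2(\mathbb R)$ that satisfy the triangle inequality almost everywhere.

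Given a symmetric real kernel $f$ on $S$, let $f^*$ be its $L^2$ projection onto the closed convex cone of symmetric kernels on $S$ satisfying the triangle inequality almost everywhere. Take $g\in\overline{\mathbb X}$ and any coupling, and put $\bar g(s_1,s_2)=\mathbb E[g(t_1,t_2)\mid s_1,s_2]$. Conditioning the triangle inequality for $g$ on $s_1,s_2,s_3$ shows that $\bar g$ lies in the cone. Hence
$$\|f^*-g\|_2^2=\|f^*-\bar g\|_2^2+\|\bar g-g\|_2^2\le\|f-\bar g\|_2^2+\|\bar g-g\|_2^2=\|f-g\|_2^2.$$
So $D(f^*,g)\le D(f,g)$ for every $g\in\overline{\mathbb X}$.

Consequently, for a measure carried by $\overline{\mathbb X}$, a minimizing sequence in $\overline{\mathbb X}$ is also minimizing among all symmetric real kernels. By (b) it has a convergent subsequence, and the limit lies in the complete subspace $\overline{\mathbb X}$. Theorem A.2 finishes the proof. ∎
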